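\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\BE}{\mathfrak{S}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Model-categories of coalgebras via terminal factorizations}
\author{Claude}
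\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of J.~R.~Smith's theorem that nearly free
coalgebras over a suitable operad form a model category whose weak
equivalences are the chain-homotopy equivalences. The proof rests on one
construction, the terminal factorization of a morphism through a chain
contraction. It needs no projectivity or finiteness assumption on the
operad. The bounded and pointed irreducible cases follow. The latter uses
Smith's premise that cofree pointed irreducible coalgebras exist, and we
show that it can fail without that premise.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Model structures on differential graded coalgebras go back to Quillen
\cite{Quillen}, whose rational, cocommutative theory was carried over to
unbounded complexes by Hinich \cite{Hinich}. Smith \cite{Smith} treated
general operads, over a field or over $\ZZ$. In his model structure the
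weak equivalences are the chain-homotopy equivalences and the cofibrations
are the degreewise split injections. The difficult step is to factor a
morphism as a trivial cofibration followed by a fibration. For this he builds
a tower of pullbacks of cofree coalgebras and analyzes its inverse limit,
which is not the limit of the underlying complexes.

The simplest alternative that we know of is the transfer theorem of Hess,
K\k{e}dziorek, Riehl and Shipley \cite[Theorem~2.2.1]{HKRS}, with the
corrected proof of Garner, K\k{e}dziorek and Riehl \cite{GKR}. Over a field,
transfer is now the usual method; see \cite{LL,PRY}. It takes as input an
accessible model structure on complexes, local presentability of the
category of coalgebras, and a cofree coalgebra functor. Over $\ZZ$, these
would all have to be supplied for nearly free complexes. Its proof uses the
theorems of Makkai--Par\'e and Bird on limits of accessible and locally
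presentable categories.

Our proof needs none of this, and no tower. Given $f\colon X\to Y$, consider
the factorizations $X\to Z\to Y$ \emph{equipped with a chain contraction of
$Z$ onto $X$}. A contraction consists of two linear maps subject to three
equations, so it passes to colimits and to stable sub-coalgebras.
Consequently the colimit of all such factorizations of bounded size is a
terminal one, and terminality forces $Z\to Y$ to be a fibration. Mapping
cylinders then give the other factorization and the lifting axiom. We quote
only two results: the Baer--Specker theorem, and the action of the
Barratt--Eccles operad on the unit interval.

Several ideas are borrowed. That a universal structured cofibration yields
a lifting property is an idea of Bourke and Garner \cite{BG} and of
\cite[\S2]{GKR}, the argument closest to ours. The formula for composing
contractions goes back to Eilenberg and Mac~Lane \cite{EM}. The cylinder is
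Smith's, and is dual to the path object of Berger and Fresse \cite{BF}. We
use it as in the classical theory of Hurewicz fibrations; compare
\cite{Strom}. Lemma~\ref{lem:terminal} is a standard form of the adjoint
functor theorem. Versions of proposition~\ref{prop:nf} and
lemma~\ref{lem:small} occur in \cite{Smith}; we prove all three. The
simplification comes from taking a chain contraction as the structure, which
makes the universal object elementary, and from needing only one universal
factorization.

Sections~\ref{sec:notation} and \ref{sec:model} fix notation and describe
the trivial cofibrations of chain-complexes. In \S~\ref{sec:main} we prove
the main result, theorem~\ref{thm:main}. It contains Smith's theorem for all
coalgebras, under weaker assumptions on the operad.

In \S~\ref{sub:pointed} we deduce the bounded and pointed irreducible cases.
The latter needs a qualification. Smith takes the existence of cofree pointed
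irreducible coalgebras as known, and we prove his statement for every operad
for which they exist. Without that premise the statement is \emph{false} for
the definition printed in \cite{Smith}, as we show in
\S~\ref{sec:examples}. For conilpotent coalgebras no such premise is needed.

Appendices~\ref{app:nf} and \ref{app:cat} prove the facts we use about
nearly free modules, colimits and terminal objects. They depend only on
\S~\ref{sec:notation}.

\section{Notation and conventions}\label{sec:notation}

The ground ring $R$ is a field or $\ZZ$.

\begin{defn}
An $R$-module is \emph{nearly free} if all of its countable submodules are
free. We write $\Ch$ for the category of unbounded chain-complexes of nearly
free modules. For a linear map $h$ of degree $1$, we put
$[\partial,h]=\partial h+h\partial$.
\end{defn}

\begin{rem*}
Nearly free modules are torsion-free, hence flat. Tensor products of
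injections between them are therefore injective.
\end{rem*}

Let $\V$ be a symmetric operad of nonnegatively graded chain-complexes of
$R$-modules.

\begin{defn}
A \emph{coalgebra} is a complex $C\in\Ch$ with a morphism from $\V$ to the
coendomorphism operad $\{\Hom_R(C,C^{\otimes n})\}_{n\ge0}$. We write
\[
\Delta_v\colon C\to C^{\otimes n}
\]
for the image of $v\in\V(n)$. A \emph{morphism} is a chain map $f$ with
$\Delta_vf=f^{\otimes n}\Delta_v$ for all $v$. A \emph{sub-coalgebra} is a
subcomplex $D$ with $\Delta_v(D)\subseteq D^{\otimes n}$ for all $v$. The
category of coalgebras is denoted $\cS_0$.
\end{defn}

\begin{defn}
Suppose $\V$ is \emph{unital}, meaning $\V(0)=R$. Then every coalgebra has a
counit $\varepsilon\colon C\to R$. Composition with $\V(0)$ defines
augmentations $\epsilon\colon\V(n)\to R$, which make $R$ a coalgebra. A
\emph{based coalgebra} is a coalgebra $C$ with a morphism $R\to C$. These
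form the category $\cS_*$ of objects of $\cS_0$ under $R$.
\end{defn}

We write $\bullet$ for the initial object, which is $0$ in $\cS_0$ and $R$
in $\cS_*$. There is a natural splitting of complexes
\[
C=\bullet\oplus\bar C,
\]
where $\bar C=C$ in $\cS_0$ and $\bar C=\ker\varepsilon$ in $\cS_*$.

\begin{defn}\label{def:interval}
The \emph{unit interval} $I$ has basis $e_0,e_1$ in degree $0$ and $e$ in
degree $1$, with $\partial e=e_1-e_0$. We write $\BE$ for the
Barratt--Eccles operad, whose component $\BE(n)$ is the normalized bar
resolution of $R$ over $RS_n$.
\end{defn}

\begin{rem*}
The normalized cochains of a simplicial set form an $\BE$-algebra, naturally
in the simplicial set \cite[\S2]{BF}. Dualizing this for the $0$-simplex and
the $1$-simplex makes $I$ an $\BE$-coalgebra for which the two endpoints
$R\to I$ and the projection $I\to R$ are morphisms. Here $\BE$ acts on $R$
through its augmentation $\epsilon$.
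\end{rem*}

\section{Model categories}\label{sec:model}

We use Quillen's axioms, numbered as in \cite{Smith}. A fibration or
cofibration is called \emph{trivial} if it is also a weak equivalence.
\begin{description}
\item[CM 1] Finite limits and colimits exist.
\item[CM 2] If two of $f$, $g$, $gf$ are weak equivalences, all three are.
\item[CM 3] Weak equivalences, cofibrations and fibrations are each closed
under retracts.
\item[CM 4] Suppose that in the commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{A\ar[r]^{a}\ar[d]_{j} & Z\ar[d]^{p}\\
B\ar[r]_{b}\ar@{.>}[ur] & Y}}
\end{equation}
$j$ is a cofibration, $p$ is a fibration, and one of them is trivial. Then
the dotted lift exists.
\item[CM 5] Every morphism factors functorially (1) as a trivial cofibration
followed by a fibration, and (2) as a cofibration followed by a trivial
fibration.
\end{description}

\subsection{Contractions of chain-complexes}

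A chain map is a \emph{weak equivalence} if it is a chain-homotopy
equivalence. It is a \emph{cofibration} if it has a left inverse as a map of
graded modules.

\begin{defn}
A \emph{contraction} of a chain map $i\colon A\to B$ is a pair $(r,h)$, where
$r\colon B\to A$ is a chain map, $h\colon B\to B$ is linear of degree $1$,
and
\begin{equation}\label{eq:contraction}
ri=1,\qquad hi=0,\qquad [\partial,h]=1-ir.
\end{equation}
\end{defn}

\begin{rem*}
When $i$ is a morphism of coalgebras, $r$ and $h$ are \emph{not} required to
respect the operations $\Delta_v$.
\end{rem*}

\begin{lem}\label{lem:contraction}
Let $i\colon A\to B$ be a morphism in $\Ch$.
\begin{enumerate}
\item $i$ is a trivial cofibration if and only if it has a contraction.
\item Let $(r,h)$ be a contraction of $i$, and let $u\colon A\to A'$ be a
morphism in $\Ch$. Form the pushout of complexes $B'$, with its maps
$i'\colon A'\to B'$ and $u'\colon B\to B'$. Then $B'$ is nearly free, and
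$i'$ has a contraction $(r',h')$ with $r'u'=ur$ and $h'u'=u'h$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A map with a contraction is plainly a trivial cofibration. Conversely,
let $\sigma$ be a graded left inverse of $i$, and let $g$ be a homotopy
inverse, with $1-gi=[\partial,s]$. Then $r=g+[\partial,s\sigma]$ is a
homotopy inverse with $ri=1$. Write the idempotent $1-ir$ as $[\partial,t]$
and put $h=t(1-ir)$.

(2) We have $B'\cong A'\oplus\ker r$, which is nearly free by
proposition~\ref{prop:nf}. The stated formulas, together with $r'i'=1$ and
$h'i'=0$, define $r'$ and $h'$ on the pushout. The equation
$[\partial,h']=1-i'r'$ holds on the images of $i'$ and $u'$, which span $B'$.
\end{proof}

\section{Model-categories of coalgebras}\label{sec:main}

\subsection{Description of the model-structure}

\begin{condition}\label{cond:delta}
From now on, $\V$ comes with a morphism of operads
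$\delta\colon\V\to\V\otimes\BE$ such that $(1\otimes\epsilon)\delta=1$.
\end{condition}

\begin{rem*}
Smith also assumes that each $\V(n)$ is $RS_n$-projective of finite type and
that $\V(1)=R$. Theorem~\ref{thm:main} does not need these assumptions.
\end{rem*}

If $C$ is a coalgebra, then $C\otimes I$ is a coalgebra over $\V\otimes\BE$,
and hence over $\V$. In the same way $C\otimes R$ is a coalgebra, and it
equals $C$ by condition~\ref{cond:delta}. In $\cS_0$, put
$\Cyl C=C\otimes I$. In $\cS_*$, let $\Cyl C$ be the pushout of
$C\otimes I\leftarrow R\otimes I\to R$ (see lemma~\ref{lem:colim}). In both
cases
\[
\Cyl C=\bullet\oplus(\bar C\otimes I)
\]
as a complex. The endpoints and the projection of $I$ give natural morphisms
\[
\iota_0,\iota_1\colon C\to\Cyl C,\qquad \pi\colon\Cyl C\to C.
\]
Both $\iota_0$ and $\iota_1$ are trivial cofibrations of complexes, and
$\pi\iota_0=\pi\iota_1=1$.

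\begin{defn}\label{def:structure}
A full subcategory $\cC$ of $\cS_0$ or of $\cS_*$ is \emph{admissible} if it
is closed under isomorphisms, sub-coalgebras containing $\bullet$, small
colimits, and $\Cyl$. A morphism of $\cC$ is
\begin{enumerate}
\item a \emph{weak equivalence} or a \emph{cofibration} if its underlying
chain map is one;
\item a \emph{fibration} if it has the right lifting property with respect to
all trivial cofibrations of $\cC$.
\end{enumerate}
\end{defn}

\begin{rem*}
The categories $\cS_0$ and $\cS_*$ are admissible, and the reader may take
$\cC=\cS_0$ until \S~\ref{sub:pointed}. In the based case Smith imposes (1)
on $\bar f$ instead of $f$. This is equivalent, because $f=1\oplus\bar f$.
\end{rem*}

\begin{thm}\label{thm:main}
Let $\V$ satisfy condition~\ref{cond:delta}. With the classes of
definition~\ref{def:structure}, the category $\cS_0$, and more generally any
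admissible category $\cC$, satisfies CM~1 through CM~5. It has all small
limits and colimits.
\end{thm}

For the proof, fix an infinite cardinal $\kappa$ with $|R|\le\kappa$ and
$|\V(n)|\le\kappa$ for all $n$.

\subsection{Proof of CM 1 through CM 3}

Colimits exist by lemma~\ref{lem:colim} and admissibility.

A limit of a diagram $\{C_\lambda\}$ is a terminal object in the category of
cones $\{E\to C_\lambda\}$. This category has colimits, computed on the
vertices $E$. Call a cone \emph{small} if $|E|\le\kappa$; up to isomorphism
there is only a set of these. By lemma~\ref{lem:small} with $h=0$, every cone
is the directed union of its small subcones, and every morphism from a small
cone lands in one of them. Lemma~\ref{lem:terminal} now provides the terminal
cone.

The weak equivalences are the morphisms that become isomorphisms in the
homotopy category of complexes, which gives CM~2. Isomorphisms, split
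monomorphisms, and morphisms with a given right lifting property are closed
under retracts in any category, which gives CM~3.

\subsection{Proof of CM 5}

\begin{defn}
Let $f\colon X\to Y$ be a morphism of $\cC$. An object of the category
$\cE(f)$ is a factorization
\[
X\xrightarrow{\ i\ }Z\xrightarrow{\ p\ }Y
\]
of $f$ in $\cC$, together with a contraction $(r,h)$ of $i$. A morphism is a
coalgebra morphism $g\colon Z\to Z'$ with
\[
gi=i',\qquad p'g=p,\qquad r'g=r,\qquad h'g=gh.
\]
\end{defn}

\begin{prop}\label{prop:exists}
The category $\cE(f)$ has a terminal object $Z(f)$.
\end{prop}

\begin{proof}
Given a diagram $\{Z_\alpha\}$ in $\cE(f)$, form its colimit $Z$ under $X$ in
$\cC$. By lemma~\ref{lem:colim}, the maps $p_\alpha$, $r_\alpha$, $h_\alpha$
descend to maps $p$, $r$, $h$ on $Z$, which restrict to $f$, $1$, $0$ on $X$.
Equations \eqref{eq:contraction} hold because the images of $X$ and the
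$Z_\alpha$ span $Z$. For the same reason, $Z$ is the colimit in $\cE(f)$.

Enlarge $\kappa$ so that $|X|\le\kappa$, and call an object \emph{small} if
$|Z|\le\kappa$; up to isomorphism there is only a set of these. Any
$h$-stable sub-coalgebra containing $i(X)$ is itself an object of $\cE(f)$,
by restriction. So lemma~\ref{lem:small} shows that every object is the
directed union of small subobjects, and that every morphism from a small
object lands in one of them. Apply lemma~\ref{lem:terminal}.
\end{proof}

The central step is the following.

\begin{lem}\label{lem:fibration}
In the terminal factorization
$X\xrightarrow{i}Z(f)\xrightarrow{p}Y$, the morphism $i$ is a trivial
cofibration and $p$ is a fibration.
\end{lem}

\begin{proof}
The first claim is lemma~\ref{lem:contraction}(1). For the second, write
$Z=Z(f)$, let $(r,h)$ be its contraction, and consider a square
\eqref{eq:square} in which $j$ is a trivial cofibration. Form the pushout
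\[
\xymatrix{A\ar[r]^{a}\ar[d]_{j} & Z\ar[d]^{k}\\
B\ar[r]_{a'} & Z'}
\]
and let $p'\colon Z'\to Y$ be induced by $p$ and $b$. By
lemmas~\ref{lem:contraction} and \ref{lem:colim}, this is also a pushout of
complexes, and $k$ has a contraction $(s,t)$. Put
\[
r'=rs,\qquad h'=t+khs.
\]
Then $r'k=r$ and $h'k=kh$, and
\[
[\partial,h']=(1-ks)+k(1-ir)s=1-kir'.
\]
Thus $(Z',ki,p',r',h')$ is an object of $\cE(f)$, and $k$ is a morphism of
$\cE(f)$. Since $Z$ is terminal, there is a morphism $g\colon Z'\to Z$ in
$\cE(f)$, and $gk=1$. Now $ga'$ is the required lift, since $ga'j=gka=a$ and
$pga'=p'a'=b$.
\end{proof}

\begin{cor}\label{cor:cm51}
Statement (1) of CM~5 holds.
\end{cor}

\begin{proof}
Only functoriality remains. Let $f'\colon X'\to Y'$ be another morphism, and
let $u\colon X\to X'$ and $w\colon Y\to Y'$ satisfy $f'u=wf$. Use primes for
the structure of $Z(f')$. Lemma~\ref{lem:contraction}(2) makes the pushout
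$X'\sqcup_XZ(f)$ an object of $\cE(f')$, mapping to $Y'$ by $f'$ and $wp$.
Morphisms from this object to $Z(f')$ are the same as coalgebra morphisms
$z\colon Z(f)\to Z(f')$ with
\[
zi=i'u,\qquad p'z=wp,\qquad r'z=ur,\qquad h'z=zh.
\]
Hence there is exactly one such $z$. These equations hold for identities and
are preserved by composition, so $(u,w)\mapsto z$ is a functor.
\end{proof}

\begin{defn}
The \emph{mapping cylinder} $M(f)$ of $f\colon X\to Y$ is the pushout of
$\iota_1\colon X\to\Cyl X$ along $f$. The morphisms $\iota_0$ and $f\pi$
induce a functorial factorization of $f$,
\[
X\xrightarrow{\ \iota_f\ }M(f)\xrightarrow{\ \pi_f\ }Y.
\]
\end{defn}

As a graded module,
\begin{equation}\label{eq:cylinder}
M(f)=(\bar X\otimes e_0)\oplus(\bar X\otimes e)\oplus Y,
\end{equation}
so $\iota_f$ is a cofibration. The section $Y\to M(f)$ of $\pi_f$ is a
trivial cofibration by lemma~\ref{lem:contraction}, so $\pi_f$ is a weak
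equivalence.

\begin{cor}
Statement (2) of CM~5 holds.
\end{cor}

\begin{proof}
Apply corollary~\ref{cor:cm51} to $\pi_f$. The composite
$X\to M(f)\to Z(\pi_f)$ is a cofibration, and the fibration $Z(\pi_f)\to Y$
is trivial by CM~2.
\end{proof}

\subsection{Proof of CM 4}

When $j$ is trivial, the lift exists by the definition of a fibration. The
other case completes the proof of theorem~\ref{thm:main}.

\begin{prop}
The square \eqref{eq:square} has a lift if $j$ is a cofibration and $p$ is a
trivial fibration.
\end{prop}

\begin{proof}
By CM~2, the cofibration $\iota_p\colon Z\to M(p)$ is trivial. Lifting it
against $p$ gives $\rho\colon M(p)\to Z$ with $\rho\iota_p=1$ and
$p\rho=\pi_p$.

Let $m\colon M(j)\to M(p)$ be induced by $(a,b)$, and let
$k\colon M(j)\to M(1_B)=\Cyl B$ be induced by $(j,1_B)$. In the decomposition
\eqref{eq:cylinder} we have $k=\bar\jmath\oplus\bar\jmath\oplus1_B$, so $k$
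is a cofibration. It is trivial because $\pi k=\pi_j$. The square
\[
\xymatrix{M(j)\ar[r]^-{\rho m}\ar[d]_{k} & Z\ar[d]^{p}\\
\Cyl B\ar[r]_-{b\pi}\ar@{.>}[ur]^{H} & Y}
\]
commutes, since $p\rho m=\pi_pm=b\pi_j$, so it has a lift $H$. Then
$H\iota_0\colon B\to Z$ solves \eqref{eq:square}: we have $pH\iota_0=b$ and
\[
H\iota_0j=Hk\iota_j=\rho m\iota_j=\rho\iota_pa=a.\qedhere
\]
\end{proof}

\subsection{The bounded and pointed irreducible cases}\label{sub:pointed}

It remains to check that Smith's other categories are admissible. We adopt
his setting: $\V$ is unital, $\V(1)=R$, and some $\mu\in\V(2)_0$ has
$\epsilon(\mu)=1$. The last assumption says that the coalgebra $R$ has a
coproduct $1\mapsto1\otimes1$, as it does in \cite[\S2]{Smith}. It follows
that $(\varepsilon\otimes1)\Delta_\mu=1$ on every coalgebra. In particular,
the iterates $\Delta^{(n)}\colon C\to C^{\otimes n}$ of $\Delta_\mu$ are
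injective.

\begin{defn}
A based coalgebra $C$ is
\begin{enumerate}
\item \emph{pointed irreducible} if every nonzero sub-coalgebra contains $1$;
\item \emph{conilpotent} if for each $c\in C$ there is an $N$ such that
$\Delta_vc$ projects to zero in $\bar C^{\otimes n}$ for all $n\ge N$ and
$v\in\V(n)_0$;
\item \emph{bounded} if $\bar C$ is concentrated in degrees $\ge1$.
\end{enumerate}
The corresponding full subcategories of $\cS_*$ are $\cI_0$, $\cI_0^{\nil}$
and $\cI_0^+$.
\end{defn}

\begin{rem*}
A nonzero group-like element has counit $1$ and spans a sub-coalgebra. So $1$
is the only such element in an object of $\cI_0$, and $\cI_0$ is Smith's
category of that name. It contains $R$, because a sub-coalgebra $mR$ must
satisfy $m\in m^2R$.
\end{rem*}

\begin{lem}\label{lem:irreducible}
Let $W\subseteq E$ be a cofibration in $\cS_*$, with quotient map
$\phi\colon E\to E/W$. Suppose that $W\in\cI_0$ and that each element of $E$
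is killed by some $\phi^{\otimes n}\Delta^{(n)}$. Then $E\in\cI_0$.
\end{lem}

\begin{proof}
Let $D\subseteq E$ be a nonzero sub-coalgebra, and put $D'=D\cap W$. If
$D'=0$, every $\phi^{\otimes n}\Delta^{(n)}$ is injective on $D$, contrary to
hypothesis. By flatness, the elements of $D^{\otimes n}$ killed by applying
$\phi$ in each single factor are those of $(D')^{\otimes n}$. Hence
$D^{\otimes n}\cap W^{\otimes n}=(D')^{\otimes n}$. So $D'$ is a nonzero
sub-coalgebra of $W$, and it contains $1$.
\end{proof}

\begin{cor}\label{cor:pointed}
We have $\cI_0^+\subseteq\cI_0^{\nil}\subseteq\cI_0$.
Definition~\ref{def:structure} gives a model structure
\begin{enumerate}
\item on $\cI_0^+$ and on $\cI_0^{\nil}$;
\item on $\cI_0$, provided that the functor $\cI_0\to\Ch$, $C\mapsto\bar C$,
has a right adjoint $P$.
\end{enumerate}
\end{cor}

\begin{rem*}
The inclusions show that $\cI_0^+$ is Smith's bounded category. The functor
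$P$ is the cofree pointed irreducible coalgebra, whose existence is asserted
at the start of \cite[\S4]{Smith} and used throughout that section.
\end{rem*}

\begin{proof}
If $C$ is bounded, then $\bar C^{\otimes n}$ vanishes below degree $n$. This
gives the first inclusion. The second is lemma~\ref{lem:irreducible} with
$W=R$. All three categories are closed under based sub-coalgebras. To apply
theorem~\ref{thm:main}, we check colimits and cylinders.

(1) A colimit is spanned by $1$ and the images of the objects in the diagram,
so it inherits either property. The cylinder of a bounded coalgebra is
bounded. For conilpotence, let $v\in\V(n)_0$ and write
$\delta v=\sum v'\otimes v''$, with $v'\in\V(n)_0$. For $c\in\bar C$ and
$t\in I$, the element $\Delta_v(c\otimes t)$ is obtained from
$\sum\Delta_{v'}c\otimes\Delta_{v''}t$ by shuffling factors. Its projection
to $(\bar C\otimes I)^{\otimes n}$ therefore vanishes for large $n$.

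(2) Let $Q$ be the colimit in $\cS_*$ of a diagram $\{C_\alpha\}$ in $\cI_0$.
The maps $\bar C_\alpha\to\bar Q$ are adjoint to compatible morphisms
$C_\alpha\to P\bar Q$, and these induce $Q\to P\bar Q$. The composite
$\bar Q\to\overline{P\bar Q}\to\bar Q$ with the counit of the adjunction is
the identity. So $Q$ embeds in $P\bar Q$, and $Q\in\cI_0$.

In particular, if $C\in\cI_0$, then so is the coproduct
\[
W=R\oplus(\bar C\otimes e_0)\oplus(\bar C\otimes e_1)\subseteq\Cyl C
\]
of two copies of $C$. A map $I\to I\otimes I$ of degree $0$ has no
$e\otimes e$ component, so $\phi^{\otimes2}\Delta_\mu=0$ on $\Cyl C$.
Lemma~\ref{lem:irreducible} gives $\Cyl C\in\cI_0$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
For any operad $\mathcal Q$, the operad $\V=\mathcal Q\otimes\BE$ satisfies
condition~\ref{cond:delta}, with $\delta$ induced by the diagonal of $\BE$
\cite[\S3.1]{BF}. Theorem~\ref{thm:main} applies even if $\mathcal Q$ has
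torsion or is not of finite type.
\end{example}

The next example shows that the proviso in corollary~\ref{cor:pointed}(2)
cannot simply be deleted, even over a field.

\begin{example}
Let $R$ be a field, and let $\V$ be the operad for counital coproducts with no
coassociativity law. Thus $\V(0)=\V(1)=R$, and $\V(n)$ is the free
$RS_n$-module on the bracketings of $n$ letters, placed in degree $0$. Define
$\delta(t)=t\otimes\sigma$ for a bracketed permutation $t$ with underlying
permutation $\sigma$. This operad satisfies all the conditions imposed in
\cite{Smith}.

Let $B$ have basis $1,x,y$ in degree $0$ and $\xi,\eta$ in degree $1$, with
$\partial\xi=x$ and $\partial\eta=y$. Make $1$ group-like. For the other basis
elements $c$, put $\varepsilon(c)=0$ and
$\Delta c=c\otimes1+1\otimes c+\bar\Delta c$, where
\[
\bar\Delta x=x\otimes x+y\otimes y,\qquad
\bar\Delta\xi=\xi\otimes x+\eta\otimes y,\qquad
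\bar\Delta y=\bar\Delta\eta=0.
\]
A nonzero sub-coalgebra of $B$ has a nonzero element of degree $0$, since
$\partial$ is injective in degree $1$. It is stable under
$(y^*\otimes1)\Delta$, where $y^*$ is the dual basis element, and this
operator acts by $x\mapsto y\mapsto1\mapsto0$. So the sub-coalgebra contains
$1$, and $B\in\cI_0$.

Let $A\subseteq B$ be spanned by $1,y,\eta$. The inclusion is a trivial
cofibration, and we compute its pushout along $A\to R$ in $\cI_0$. If a
morphism $g\colon B\to D$ in $\cI_0$ kills $y$ and $\eta$, then $1+g(x)$ is
group-like, so $g(x)=0$. The pushout is therefore the bounded coalgebra
$S=B/\langle x,y,\eta\rangle$, which has basis $1,\xi$ and zero differential.
The morphism $R\to S$ is not a weak equivalence. In a model category trivial
cofibrations are stable under pushout, so definition~\ref{def:structure} does
not give a model structure on this $\cI_0$. In particular, $P$ does not exist
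for this operad.
\end{example}

\appendix

\section{Nearly free modules}\label{app:nf}

We use the Baer--Specker theorem: every countable subgroup of
$\ZZ^{\mathbb N}$ is free \cite[Theorem~19.2]{Fuchs}.

\begin{prop}\label{prop:nf}
Nearly free modules are closed under submodules, products, direct sums and
tensor products. Every module $M$ has a nearly free quotient $M^\flat$
through which all maps from $M$ to nearly free modules factor.
\end{prop}

\begin{proof}
We may assume $R=\ZZ$. The case of submodules is immediate. The elements of a
countable subgroup $F$ of a product are separated by countably many
coordinates. The image of $F$ in each coordinate is countable and free, so
$F$ embeds in $\ZZ^{\mathbb N}$ and is free. A direct sum is a submodule of a
product. A countable subgroup of $M\otimes M'$ lies in $F\otimes F'$ for some
countable subgroups $F\subseteq M$ and $F'\subseteq M'$, and $F\otimes F'$ is
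free.

Finally, let $M^\flat$ be the image of $M$ in the product of all its nearly
free quotients.
\end{proof}

\section{Category-theoretic constructions}\label{app:cat}

\subsection{Colimits}

\begin{lem}\label{lem:colim}
Every small diagram $\{Z_\alpha\}$ in $\cS_0$ has a colimit $Z$, which is
spanned by the images of the $Z_\alpha$. Any compatible family of linear maps
of a fixed degree, from the $Z_\alpha$ to a nearly free graded module,
descends to $Z$. If the ordinary colimit of the underlying complexes is
nearly free, it equals $Z$.
\end{lem}

\begin{rem*}
Colimits under a fixed coalgebra $X$ are obtained by adding $X$ to the
diagram as an initial vertex. Taking $X=R$ gives the colimits in $\cS_*$.
\end{rem*}

\begin{proof}
Let $M$ be the ordinary colimit, and put $Z=M^\flat$ in each degree. This has
the stated linear properties. Since $Z$ and $Z^{\otimes n}$ are nearly free,
the families
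\[
Z_\alpha\xrightarrow{\partial}Z_\alpha\to Z,\qquad
Z_\alpha\xrightarrow{\Delta_v}Z_\alpha^{\otimes n}\to Z^{\otimes n}
\]
descend to $Z$. The coalgebra axioms are equations between linear maps out of
$Z$, and they hold on the image of each $Z_\alpha$. For the same reason, a
compatible family of morphisms descends to a morphism.
\end{proof}

\subsection{Small sub-coalgebras}

\begin{lem}\label{lem:small}
Let $\kappa$ be an infinite cardinal with $|R|\le\kappa$ and
$|\V(n)|\le\kappa$ for all $n$. Let $C$ be a coalgebra and $h\colon C\to C$ a
homogeneous linear map. Then every subset of $C$ of cardinality $\le\kappa$
lies in an $h$-stable sub-coalgebra of cardinality $\le\kappa$.
\end{lem}

\begin{proof}
Let $D^0$ be the graded submodule generated by the subset. Given $D^k$, write
$\Delta_vx$ as a finite sum of tensors of homogeneous elements, for each
$x\in D^k$ and each $v$. Let $D^{k+1}$ be generated by $D^k$, $\partial D^k$,
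$hD^k$ and all these elements. Each $D^k$ has cardinality $\le\kappa$, and
their union is the required sub-coalgebra.
\end{proof}

\subsection{Terminal objects}

\begin{lem}\label{lem:terminal}
Let $\cE$ be a locally small, cocomplete category in which certain objects,
forming a set up to isomorphism, are called small. Suppose that each object
$E$ is a colimit of small objects $E_\alpha$, in such a way that every
morphism from a small object to $E$ factors through one of the maps
$c_\alpha\colon E_\alpha\to E$. Then the colimit $T$ of the full subcategory
of small objects is terminal.
\end{lem}

\begin{proof}
For small $S$, let $t_S\colon S\to T$ be the canonical morphism. For each $E$,
the $t_{E_\alpha}$ induce a morphism $\tau_E\colon E\to T$. The factorization
hypothesis gives
\[
\tau_E\,g=t_S\qquad\text{for every $g\colon S\to E$ with $S$ small.}
\]
Taking $E=T$ and $g=t_S$ shows that $\tau_T=1$. So any $\psi\colon E\to T$
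satisfies
\[
\psi c_\alpha=\tau_T\psi c_\alpha=t_{E_\alpha}=\tau_Ec_\alpha
\]
for all $\alpha$, and hence $\psi=\tau_E$.
\end{proof}

\end{document}
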